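# Effects among survivors when treatment and unmeasured causes share pathways to death

Claude

*Autonomous unpublished manuscript*

**Abstract.** A comparison of treatment arms among survivors is usually biased by unmeasured common causes of death and the outcome. Piccininni and Stensrud showed that the bias vanishes if treatment causes death through a pathway that these causes do not affect. We remove this requirement. Death may arise from an unmeasured network of events, of unknown size and structure, in which each event is generated by independent mechanisms and every pathway may be shared. We find all observable implications of this model and the exact identified set of conditional separable effects. Under monotonicity the bounds are explicit, and they shrink to a point as the control risk in the healthiest stratum tends to zero. The same bounds hold for the survivor average causal effect. We also characterize the classes of monotone event mechanisms for which the direction of the bias is the same in every network. There are exactly two maximal classes, and only within these does one balanced negative control always rule out bias.

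## 1. Introduction

Many outcomes exist only for individuals who avoid some post-treatment event, such as death or discontinuation of treatment. Restricting a randomized trial to these individuals conditions on a collider [2]. Conditional separable effects [3] and survivor average causal effects [4] remain well defined, but their identification typically rests on measuring the common causes of the event and the outcome, or proxies for them [5]. Without such measurements, the standard results are trimming bounds [6, 7], which are often wide.

Piccininni and Stensrud [1] found an exception. Suppose that treatment causes death only through a fatal event that is independent of the unmeasured causes. Then the crude contrast among survivors equals the conditional separable effect. This requires knowing that treatment has a pathway of its own. The conclusion can fail as soon as treatment and an unmeasured disease can induce the same complication, even if they do so independently.

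Three questions follow. How large can the bias be when pathways are shared? What is its direction? Can data show that it is absent?

In this work, we answer these questions for unmeasured networks of any size. Theorem 1 gives the exact identified set when each event is generated by independent mechanisms, that is, by a noisy-OR gate [8]. It places no restriction on the distribution of the unmeasured causes or on their effect on the outcome. Theorem 2 gives the direction of the bias for two broad classes of mechanisms, and Theorem 3 shows that there are no other such classes. We illustrate the results with truncation by death and the birth weight paradox.

Earlier results on the direction of collider bias concern a collider and its parents, or particular small graphs [9–12]. Our arguments use ideas from percolation and spin systems, due to Harris [13], van den Berg, Häggström and Kahn [14], and Liggett [15]. We indicate where they enter.

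## 2. Setup and notation

Let $A\in\{0,1\}$ be a randomized treatment, $D\in\{0,1\}$ a post-treatment event, and $Y$ an integrable outcome defined when $D=0$. We refer to $D$ as death. Let $U$ collect the variables unaffected by treatment, and let $M=(M_1,\dots,M_n)$ be post-treatment events, one of which is $D$. Let $X$ be a finite-valued function of $U$, possibly constant. We observe $(X,A,D)$, and $Y$ when $D=0$.

As in [1, 3], treatment has a component $A_D$ acting on death and a component $A_Y$ acting on the outcome.

**Assumption 1.** In the trial $A=A_D=A_Y$, and setting both components to $a$ is equivalent to setting $A=a$. The trial that randomizes the components separately follows a FFRCISTG model [4] in which $M_j$ has parents $(A_D,U,M_1,\dots,M_{j-1})$ and $Y$ has parents $(A_Y,U,M)$.

**Assumption 2.** Given $D=0$, $A_Y=b$ and $U=u$, the law $K_b(dy\mid u)$ of $Y$ does not depend on $M$.

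**Assumption 3.** $\Pr(A=a)>0$ and $S_a(x):=\Pr(D=0\mid A=a,X=x)>0$ for all $a$ and $x$.

Write $M^a,D^a$ for the events under $A_D=a$, and $Y^{a,b}$ for the outcome under $A_D=a$, $A_Y=b$. Put $s_a(u)=\Pr(D^a=0\mid U=u)$ and $S_a=\mathbb E\,s_a(U)$. Then

$$\Pr(U\in du,\ D^a=0,\ Y^{a,b}\in dy)=s_a(u)\,K_b(dy\mid u)\Pr(U\in du).\tag{1}$$

**Definition 1.** The conditional separable effect and the crude contrast are

$$CSE(a)=\mathbb E(Y^{a,1}-Y^{a,0}\mid D^a=0),\qquad \Delta=\mathbb E(Y\mid A=1,D=0)-\mathbb E(Y\mid A=0,D=0).$$

Their versions given $X=x$ are $CSE(a;x)$ and $\Delta(x)$.

For a function $m$ of $U$, define

$$B(m)=\mathbb E\{m(U)\mid D^1=0\}-\mathbb E\{m(U)\mid D^0=0\}.$$

By (1), the bias $\Delta-CSE(a)$ equals $B(m)$, where $m(u)$ is the mean of $K_{1-a}(\cdot\mid u)$.

## 3. Networks of independent mechanisms

Consider a trial of surgery with disability at six months as the outcome. Surgery can cause thrombosis, bleeding or infection. Each complication can set off others, and some chains end in death. Unmeasured diseases can start the same chains. We suppose only that the different ways of triggering each event operate independently.

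**Assumption 4.** There are functions $f_j,g_j$ and constants $q_{ij}$, all with values in $[0,1]$, such that

$$\Pr(M_j=0\mid A_D=a,U=u,M_1,\dots,M_{j-1})=f_j(a)\,g_j(u)\prod_{i<j}(1-q_{ij}M_i).$$

We call Assumptions 1–4 the *network model*. The number of events, the parameters and the law of $U$ are unknown, and treatment may be harmful for some individuals and beneficial for others. The model of [1] is the case $n=2$, $g_1=1$, $f_2=1$, $q_{12}=1$.

The crude contrast can be biased in the network model. Suppose half the population has a disease ($U=1$), a complication occurs exactly when $A_D=1$ or $U=1$, and it is fatal with probability $1/2$. Then one half of treated survivors have the disease, against one third of control survivors.

However, large networks produce no survival pattern that a very small one cannot.

**Lemma 1.** Two nonnegative functions $s_0,s_1$, neither identically zero, are the survival functions of a network satisfying Assumption 4 if and only if there are $\alpha_0,\alpha_1\in(0,1]$ such that

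$$\alpha_a\,s_{1-a}(u)\le s_a(u)\le\alpha_a\qquad\text{for all $u$ and } a\in\{0,1\}.\tag{2}$$

A network with three events always suffices.

Proofs are given in Appendix A.

## 4. Identification

The identified set of a quantity consists of its values in all models that reproduce the observed law. Let $\mathbb E_b(\cdot\mid x)$ denote expectation given $A=b$, $D=0$, $X=x$.

**Theorem 1.**

(a) An observed law satisfying Assumption 3, with $A$ independent of $X$, is compatible with the network model if and only if

$$S_a(x)\ge S_a(x')\,S_{1-a}(x)\qquad\text{for all }a,x,x'.\tag{3}$$

(b) Let $b=1-a$. The identified set for the law of $(X,Y^{a,b})$ given $D^a=0$ is obtained as follows. Reweight the observed law of $(X,Y)$ given $A=b$, $D=0$ by any function $\rho(x,y)$ that satisfies, for some $\alpha_0,\alpha_1\in(0,1]$ and all $x$,

$$\alpha_a\le\rho\le\frac1{\alpha_b},\qquad \mathbb E_b(\rho\mid x)=\frac{S_a(x)}{S_b(x)},\qquad \mathbb E_b\Big\{\max\Big(\frac1{\alpha_b},\frac{\rho}{\alpha_a}\Big)\,\Big|\,x\Big\}\le\frac1{S_b(x)}.\tag{4}$$

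The law of $Y^{a,a}$ given $D^a=0$ is observed, so part (b) determines the identified set of $CSE(a)$. This set is bounded even for unbounded outcomes, because (4) forces $\alpha_a\ge S_a$ and $\alpha_b\ge S_b$.

Under monotonicity, the set has a closed form. For a distribution function $F$, let

$$J(F;c,d)=\int\min\{cF(y),\ d(1-F(y))\}\,dy.$$

**Corollary 1.** Suppose that the network model holds and $s_1\le s_0$. Fix $a$ and $x$, and put

$$R=\frac{S_1(x)}{S_0(x)},\qquad \alpha=\max_{x'}S_1(x'),\qquad (c,d)=\begin{cases}(1-\alpha/R,\ \ 1/R-1)&\text{if }a=1,\\ (R/\alpha-1,\ \ 1-R)&\text{if }a=0.\end{cases}$$

Let $F$ be the distribution function of $Y$ given $A=1-a$, $D=0$, $X=x$. The identified set is given by

$$-J(F;d,c)\ \le\ \Delta(x)-CSE(a;x)\ \le\ J(F;c,d),\tag{5}$$

and the values in different strata vary freely. If $F$ has standard deviation $\sigma<\infty$, then $|\Delta(x)-CSE(a;x)|\le\sigma\sqrt{cd}$. If $F$ is nondegenerate, the effect is point identified exactly when $R=1$ or $R=\alpha$.

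Averaging over $\Pr(X=x\mid A=a,D=0)$ gives sharp bounds on $CSE(a)$. The trimming bounds [6, 7] are the case $a=1$ with $\alpha$ replaced by zero.

Without covariates, the bound for $a=1$ reads

$$|\Delta-CSE(1)|\le\sigma\sqrt{(1-S_0)(S_0/S_1-1)}.$$

Thus, bias requires both deaths caused by treatment and deaths under control.

With covariates, one healthy stratum restricts the bias in all strata. Suppose that $R$ is the same in every stratum. Then $1-\alpha/R=\min_{x'}\{1-S_0(x')\}$, the *smallest* control risk. For example, let control survival be $0.999$ and $0.6$ in two strata, with $R=0.9$ in both. The bias is below $0.011\sigma$ even in the second stratum, whereas the trimming bounds for a normal outcome are $\pm0.195\sigma$. As the smallest risk tends to zero, we recover the identification formula of [1] without assuming that treatment has a pathway of its own.

This use of covariates relies on $f_j$ and $q_{ij}$ being the same in all strata. If they may differ, the result without covariates applies within each stratum.

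In Appendix B, we show that (5) with $a=1$ is also sharp for the survivor average causal effect. That result needs no treatment decomposition, and it lets every complication affect the outcome.

## 5. The direction of the bias

We now replace Assumption 4 by qualitative conditions. Let the components of $U$ and $M$ take values in finite ordered sets, with $D$ binary, and let the components of $U$ also form a directed acyclic graph. The *mechanism* of a variable $V$ is $F(k\mid z)=\Pr(V\le k\mid\text{parents}=z)$.

Vectors are ordered coordinatewise, and "increasing" is meant weakly. A function $h$ is supermodular if $h(z\vee z')+h(z\wedge z')\ge h(z)+h(z')$. It is log-supermodular if it is nonnegative and this inequality holds with products in place of sums.

**Definition 2.** A mechanism is *monotone* if $F(k\mid z)$ decreases in $z$. A monotone mechanism is

- *antagonistic* if $F(k\mid z)$ is log-supermodular in $(k,z)$;
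- *synergistic* if $1-F(k\mid z)$ is supermodular in $z$ for every $k$.

For a binary event, antagonism means that causes combine at most additively on the cumulative hazard scale. Independent mechanisms are the boundary case. In particular, the mechanisms in Assumption 4 are antagonistic if $f_j(1)\le f_j(0)$ and $g_j$ is a product of nonnegative decreasing functions of single components of $U$. Related total positivity conditions on conditional distribution functions are studied in [18].

Synergy means that causes combine at least additively on the risk scale. Logistic and probit models with nonnegative main effects and no product terms are synergistic when risks do not exceed $1/2$.

A law is *associated* if any two increasing functions have nonnegative covariance. Conditioning events are assumed to have positive probability.

**Theorem 2.** Suppose that Assumption 1 holds.

(a) If all mechanisms of $U$ and $M$ are antagonistic, then the law of $(U,M^a)$ given $D^a=0$ is associated and stochastically increasing in $a$. The law of $U$ given $D^a=1$ is stochastically decreasing in $a$.

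(b) If the mechanisms of $U$ are monotone and those of $M$ are synergistic, then the law of $U$ given $D^a=0$ is stochastically decreasing in $a$.

For binary noisy-OR networks, the first assertion in (a) follows from the directed percolation inequality of [14]. Liggett [15] proved an analogue for binary spin systems with submodular birth rates. Our proof extends his method to ordered variables.

Suppose that Assumption 2 holds and the mean outcome increases in $U$, as for disability and disease. Then $CSE(a)\le\Delta$ in case (a), and $CSE(a)\ge\Delta$ in case (b). In case (a), Assumption 2 can be dropped if the mean outcome increases in $(U,M)$.

It is often assumed that those killed by a harmful treatment are frailer than those who survive it [6]. Part (b) gives a mechanistic basis for this assumption. Part (a) shows that the ordering is reversed in every antagonistic network.

Part (a) also restricts survival curves. Take $D$ to be death by time $t$, and the increasing function to be death by time $t+1$. The hazard under treatment is then at least the control hazard at every time. In an antagonistic network, selection cannot make hazards cross.

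We next give a converse. Call a mechanism *elementary* if it has no parents, is a deterministic increasing function of one parent, or is monotone and binary-valued with one parent. Elementary mechanisms are both antagonistic and synergistic. For a class $\mathcal C$ of mechanisms, a *$\mathcal C$-network* is any finite directed acyclic graph with root $A_D$, a binary event $D$, and all other mechanisms in $\mathcal C$. Here $U$ consists of the non-descendants of $A_D$.

**Theorem 3.** Let $\mathcal C$ be a class of monotone mechanisms containing the elementary ones. Suppose that its other members are binary-valued, or that it contains the OR of two binary parents. Then:

(a) $B(m)\ge0$ for all $\mathcal C$-networks and all increasing $m$ if and only if every member of $\mathcal C$ is antagonistic.

(b) $B(m)\le0$ for all $\mathcal C$-networks and all increasing $m$ if and only if every member of $\mathcal C$ is synergistic.

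(c) The following property holds if and only if one of these two cases does: in every $\mathcal C$-network, $B(w)=0$ for a single strictly increasing $w$ implies $B(m)=0$ for all functions $m$.

## 6. Verifying that the bias is absent

Corollary 1 shows how a healthy stratum can establish that the crude contrast is unbiased. There are two further ways.

The first uses a negative control outcome $W$ [19], with $\mathbb E(W\mid A,U,M)=w(U)$. Its imbalance among survivors is $B(w)$, which is observed. In either class of Theorem 3, if $w$ is strictly increasing and $W$ is balanced, then $CSE(0)=CSE(1)=\Delta$ for every outcome satisfying Assumption 2. The outcome need not be monotone in $U$, and one binary $W$ suffices however many components $U$ has. More generally, $|B(m)|\le\kappa|B(w)|$ whenever $\kappa\ge0$ and both $\kappa w+m$ and $\kappa w-m$ are increasing. Outside the two classes, biases can cancel in $W$ and remain in $Y$.

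The second uses the timing of deaths. Let $D'\le D$ be an event in $M$ indicating death during an early window, and put $S'_a=\Pr(D'=0\mid A=a)$.

**Proposition 1.** In the network model, suppose that $f_j(1)\le f_j(0)$ for all $j$ and $0\le Y\le1$. Then

$$|\Delta-CSE(a)|\le\frac{1-S'_0}{S_0}+\Big(1-\frac{S_1}{S_0S'_1}\Big)_+.$$

The bound is zero if no control participant dies in the window and the hazards in the two arms agree afterwards. An acute surgical risk of the kind considered in [1] can therefore be recognized from the survival curves, within the network model.

## 7. The birth weight paradox revisited

Let $A$ be maternal smoking, $D$ low birth weight and $Y$ infant death, which is now defined in both strata. Smoking appears protective among low-birth-weight infants [20] but harmful among the others [21]. In [1], the second observation is explained by the absence of bias when smoking causes its own type of low birth weight.

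Theorem 2 accounts for both signs without such a type. Suppose that smoking is unconfounded, that all mechanisms leading to low birth weight are antagonistic, and that mortality given $(A_Y,D,U)$ increases in $U$ and does not otherwise depend on $M$. Smoking and $U$ may share any number of pathways, such as placental insufficiency and preterm delivery.

The crude contrast is then at least the direct effect when $D=0$, and at most the direct effect when $D=1$. Selection can make smoking look protective among low-birth-weight infants, but never among the others.

## 8. Conclusion

Independent mechanisms remain informative when treatment and unmeasured causes share pathways. The identified set can be found without knowing the network, and it can be much narrower than the trimming bounds.

Assumption 4 is still a substantive restriction. It excludes events that prevent other events, and unmeasured causes that change the probability that one event triggers another. Condition (3) can refute it, but cannot confirm it. Theorem 3 concerns classes of mechanisms, so a particular graph mixing the two kinds may still have a determined sign. We have not studied estimation.

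## Appendix A. Proofs of main results

We use three standard facts.

- **(F1)** Independent real random variables are associated [13]. A network of monotone mechanisms can be generated by applying conditional quantile functions to independent uniforms, and each variable is then increasing in the uniforms and in $a$. Its law is therefore associated and stochastically increasing in $a$.
- **(F2)** On a product of finite ordered sets, summing a log-supermodular function over one coordinate gives a log-supermodular function [22].
- **(F3)** On such a product, a real function is supermodular if and only if it is supermodular in each pair of coordinates [23].

### Proof of Lemma 1

Fix $a$ and $u$. Take independent Bernoulli variables $C_j,G_j,Q_{ij}$ with means $1-f_j(a)$, $1-g_j(u)$ and $q_{ij}$. The network has the law of

$$M_j=C_j\vee G_j\vee\bigvee_{i<j}(Q_{ij}\wedge M_i).$$

Call the edge $i\to j$ open if $Q_{ij}=1$. Let $T$ be the set of nodes with an open directed path to $D$, including $D$ itself. Then $\{D=0\}=E_C\cap E_G$, where

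$$E_C=\{C_j=0\text{ for all }j\in T\},\qquad E_G=\{G_j=0\text{ for all }j\in T\}.$$

Both events are decreasing in the Bernoulli variables. Moreover, $\alpha_a:=\Pr(E_C)$ does not depend on $u$, and $\gamma(u):=\Pr(E_G)$ does not depend on $a$. By (F1),

$$\alpha_a\gamma(u)\le s_a(u)\le\min\{\alpha_a,\gamma(u)\}.$$

Since $s_{1-a}\le\gamma$, this gives (2).

Conversely, suppose that (2) holds. Use three events $N_0,N_1,D$. The event $N_b$ occurs with certainty in arm $b$, and with probability $1-g_b(u)$ in the other arm. Let

$$\Pr(D=0\mid u,N_0,N_1)=\lambda(u)\,\alpha_0^{N_0}\alpha_1^{N_1},\qquad\lambda=\max(s_0/\alpha_0,\ s_1/\alpha_1)\le1.$$

These mechanisms satisfy Assumption 4. With $b=1-a$, survival in arm $a$ is $\lambda\alpha_a\{\alpha_b+(1-\alpha_b)g_b\}$. As $g_b(u)$ varies, this covers $[\lambda\alpha_0\alpha_1,\lambda\alpha_a]$. That interval contains $s_a$, because

$$\lambda\alpha_0\alpha_1=\max(\alpha_1s_0,\alpha_0s_1)\overset{(2)}{\le}s_a\le\lambda\alpha_a.$$

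Choose $g_1$ to match $s_0$ and $g_0$ to match $s_1$. ∎

### Proof of Theorem 1

*Necessity.* Averaging (2) within strata gives $\alpha_a\ge S_a(x')$ and $S_a(x)\ge\alpha_aS_{1-a}(x)$, which imply (3).

By (2), $s_0$ and $s_1$ have the same zeros. By (1), the law in part (b) is the observed law reweighted by

$$\rho(x,y)=\mathbb E\{s_a(U)/s_b(U)\mid A=b,D=0,X=x,Y=y\}.$$

The first condition in (4) follows from (2), and the second from iterated expectation. By Jensen's inequality,

$$S_b(x)\,\mathbb E_b\Big\{\max\Big(\frac1{\alpha_b},\frac\rho{\alpha_a}\Big)\Big|\,x\Big\}\le\mathbb E\Big\{\max\Big(\frac{s_b(U)}{\alpha_b},\frac{s_a(U)}{\alpha_a}\Big)\Big|\,X=x\Big\}\le1.$$

*Sufficiency.* Let $\rho$ satisfy (4), and put $\tau=\max(1/\alpha_b,\rho/\alpha_a)$. Write $P_a(dy\mid x)$ and $P_b(dy\mid x)$ for the observed outcome laws among survivors. Take $U=(X,Z)$, with

$$\Pr(Z\in dy\mid X=x)=\tau(x,y)\,S_b(x)\,P_b(dy\mid x).$$

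By (4), the total mass is at most one. Put the remainder on an extra state at which $s_0=s_1=0$. Elsewhere set $s_b=1/\tau$ and $s_a=\rho/\tau$. These functions satisfy (2), so Lemma 1 supplies a network.

Let $K_b$ be the point mass at $Z$, and let $K_a=P_a(\cdot\mid X)$. By (1) and the second condition in (4), this model reproduces both observed arms and has the required counterfactual law. This proves (b).

Finally, under (3), the choices $\rho=S_a(x)/S_b(x)$ and $\alpha_i=\max_xS_i(x)$, $i=0,1$, satisfy (4). The same construction then proves (a). ∎

### Proof of Corollary 1

By (2) and monotonicity, $\alpha s_0\le s_1\le s_0$. Hence $\rho\in[\alpha,1]$ with conditional mean $R$ if $a=1$, and $\rho\in[1,1/\alpha]$ with conditional mean $1/R$ if $a=0$. Conversely, any such choice in each stratum satisfies (4) with $\alpha_0=1$ and $\alpha_1=\alpha$, and the model constructed above then has $s_1\le s_0$.

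The normalized weight $\omega=\rho/\mathbb E_b(\rho\mid x)$ therefore ranges over all functions with mean one and values in $[l,h]$. Here $[l,h]=[\alpha/R,1/R]$ if $a=1$, and $[l,h]=[R,R/\alpha]$ if $a=0$. The remaining optimization is familiar from the marginal sensitivity model [16, 17].

The weighted distribution function $F_\omega$ satisfies

$$\max\{lF,\ 1-h(1-F)\}\le F_\omega\le\min\{hF,\ 1-l(1-F)\}.$$

Each bound is attained at all $y$ by a weight that switches between $l$ and $h$ at a quantile, taking an intermediate value at an atom if needed. Convex combinations attain all intermediate means. The bias is $\int(F-F_\omega)\,dy$ for $a=1$, and its negative for $a=0$. This gives (5).

From $\mathbb E\{(\omega-l)(h-\omega)\}\ge0$ we get $\operatorname{Var}(\omega)\le(1-l)(h-1)=cd$. The bound $\sigma\sqrt{cd}$ follows by Cauchy–Schwarz. For nondegenerate $F$, the interval (5) is a point exactly when $cd=0$. ∎

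### Summing out one variable

Part (a) of the next lemma extends the binary calculation in [15, Section 5]. The reweighting step in its proof is a known property of hazard-type orders [24], which we prove for completeness. Part (b) is analogous to the local-to-global theorem for submodularity in [25].

**Lemma 2.** Let a mechanism on $\{0,\dots,K\}$ have probabilities $p(k\mid z)$, and put $\bar h(z)=\sum_kh(z,k)p(k\mid z)$.

(a) If the mechanism is antagonistic and $h$ is positive, decreasing and log-supermodular, then $\bar h$ has these three properties. Moreover, $h(z,k)p(k\mid z)/\bar h(z)$ defines a monotone mechanism.

(b) If the mechanism is synergistic and $h$ is increasing and supermodular, then so is $\bar h$.

*Proof.* Let $H(v,z)=\sum_kh(v,k)p(k\mid z)$, so that $\bar h(z)=H(z,z)$. The properties claimed for $\bar h$ pass from $H$ to its diagonal.

(a) Since $h$ is positive and decreasing, $h(v,k)=\sum_lc_l(v)1(k\le l)$ with $c_l(v)\ge0$. Thus

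$$H(v,z)=\sum_lc_l(v)F(l\mid z).\tag{6}$$

In particular, $H$ is positive and decreasing in both arguments.

Let $\pi(k\mid v,z)=h(v,k)p(k\mid z)/H(v,z)$. For $v\le v'$, the ratio $h(v',k)/h(v,k)$ increases in $k$. Hence $\pi$ is stochastically increasing in $v$.

To prove the same in $z$, fix $v$ and $z\le z'$, and write $F=F(\cdot\mid z)$, $F'=F(\cdot\mid z')$. We have $F'\le F$, and antagonism gives

$$F'(k)F(l)\le F(k)F'(l)\qquad(k\le l).\tag{7}$$

Let $\phi$ be increasing. Let $\psi(l)$ and $\psi'(l)$ be its conditional means on $\{0,\dots,l\}$ under $F$ and $F'$. Then $\psi$ is increasing. By (7), $\psi'\ge\psi$ where $F'>0$, and $F'/F$ is increasing where $F>0$. Therefore

$$\frac{\sum_lc_lF'(l)\psi'(l)}{\sum_lc_lF'(l)}\ge\frac{\sum_lc_lF'(l)\psi(l)}{\sum_lc_lF'(l)}\ge\frac{\sum_lc_lF(l)\psi(l)}{\sum_lc_lF(l)}.$$

The second inequality holds because two increasing functions of $l$ have nonnegative covariance. The outer terms are the means of $\phi$ under $\pi(\cdot\mid v,z')$ and $\pi(\cdot\mid v,z)$. So $\pi$ increases in $z$, and $\pi(\cdot\mid z,z)$ is monotone.

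By (F2), $H$ is log-supermodular in $v$ for fixed $z$. By (6) and (F2), it is log-supermodular in $z$ for fixed $v$. For $v\le v'$,

$$\frac{H(v',z)}{H(v,z)}=\sum_k\pi(k\mid v,z)\,\frac{h(v',k)}{h(v,k)}$$

increases in $z$. Applying (F3) to $\log H$ completes the proof of (a).

(b) As an average, $H$ is increasing and supermodular in $v$. It has the same properties in $z$, because

$$H(v,z)=h(v,0)+\sum_{l<K}\{h(v,l+1)-h(v,l)\}\{1-F(l\mid z)\}.$$

For $v\le v'$, the difference $H(v',z)-H(v,z)$ is the mean of an increasing function of $k$, so it increases in $z$. Apply (F3). ∎

### Proof of Theorem 2

List the variables in causal order as $V_1,\dots,V_N$, with the components of $U$ first. Given a function $h_N$, define recursively

$$h_{j-1}(a,v_1,\dots,v_{j-1})=\sum_{v_j}h_j(a,v_1,\dots,v_j)\,p_j(v_j\mid a,v_1,\dots,v_{j-1}).$$

Put $\delta=s_0-s_1$. Let $m$ be increasing and, without loss of generality, let $\mathbb E\,m(U)=0$. In both parts, (F1) shows that $U$ is associated, $s_0$ is decreasing and $\delta\ge0$. Hence $\mathbb E(s_0m)\le0$ and $S_1\le S_0$.

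(a) Take $h_N=\varepsilon^{D}$ with $0<\varepsilon<1$. By Lemma 2(a), every $h_j$ is positive, decreasing and log-supermodular. The law under $A_D=a$, reweighted by $\varepsilon^D$, equals

$$\prod_j\frac{p_j\,h_j}{h_{j-1}}.$$

By the same lemma, this is a network of monotone mechanisms. By (F1), it is associated and stochastically increasing in $a$. Letting $\varepsilon\to0$ proves the first assertion.

When all of $M$ has been summed out, $h_j$ tends to $s_a(u)$. Hence $s_a(u)$ is log-supermodular in $(a,u)$, and $s_1/s_0$ increases where $s_0>0$. It follows that $\delta=s_0(1-s_1/s_0)$ is decreasing, with $\delta=0$ where $s_0=0$. Thus $\mathbb E(\delta m)\le0$, and

$$\frac{\mathbb E\{(1-s_1)m\}}{1-S_1}\le\frac{\mathbb E\{(1-s_0)m\}}{1-S_1}\le\frac{\mathbb E\{(1-s_0)m\}}{1-S_0}.$$

The last step uses $\mathbb E\{(1-s_0)m\}\ge0$. This proves the second assertion.

(b) Take $h_N=D$ and sum out $M$. By Lemma 2(b), $1-s_a(u)$ is supermodular, so $\delta$ is increasing and $\mathbb E(\delta m)\ge0$. Hence $\mathbb E(s_1m)\le\mathbb E(s_0m)\le0$. Since $S_1\le S_0$, we obtain $\mathbb E(s_1m)/S_1\le\mathbb E(s_0m)/S_0$. ∎

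### Proof of Theorem 3

*Sufficiency.* Parts (a) and (b) follow from Theorem 2. If $\kappa w\pm m$ are increasing, both $\kappa B(w)\pm B(m)$ have the sign given by that theorem. Hence $|B(m)|\le\kappa|B(w)|$. On a finite set, such a $\kappa$ exists for every $m$ when $w$ is strictly increasing. This proves sufficiency in (c).

For necessity, we use the following reduction. Take a mechanism of $V$ in $\mathcal C$, a level $k$ and two parent vectors $z,z'$. Let one binary input control the coordinates with $z_i>z'_i$, and another those with $z'_i>z_i$. Using elementary mechanisms, the inputs $(0,0),(1,0),(0,1),(1,1)$ then produce the parent vectors $z\wedge z',\,z,\,z',\,z\vee z'$. The output $1(V>k)$ is a gate with two binary inputs that can be used in any $\mathcal C$-network. Below, $U_1,U_2$ are independent fair Bernoulli variables.

*Step 1: a member that is not synergistic.* The reduction gives a gate with risk $r(a,u)$ such that $\eta(u)=r(1,u)-r(0,u)$ satisfies $\eta(0)>\eta(1)\ge0$. Give it the inputs $(A_D,U_1)$, and retain an output of one with probability $\varepsilon$. Call the result $Z$. With $D=Z$,

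$$B(U_1)=-\varepsilon\operatorname{Cov}\{U_1,\eta(U_1)\}+O(\varepsilon^2)>0$$

for small $\varepsilon$. This proves necessity in (b).

*Step 2: a member that is not antagonistic.* Then either some $F(k\mid\cdot)$ is not log-supermodular, or (7) fails for some $z\le z'$. To see this, suppose that both properties hold. For $k\le l$ and any $z,z'$,

$$F(l\mid z\vee z')F(l\mid z\wedge z')F(k\mid z\wedge z')\ge F(l\mid z')F(l\mid z)F(k\mid z\wedge z')\ge F(l\mid z')F(k\mid z)F(l\mid z\wedge z').$$

Cancelling $F(l\mid z\wedge z')$ gives antagonism. If that factor is zero, then $F(l\mid z')=0$ and the required inequality is trivial.

*Case 1: some $F(k\mid\cdot)$ is not log-supermodular.* The reduction gives a gate whose probability $t$ of output zero satisfies $t(1,1)t(0,0)<t(1,0)t(0,1)$. Give it the inputs $(A_D,U_2)$ and let $D$ be its output. The odds of $U_2=1$ among survivors are $t(a,1)/t(a,0)$, so $B(U_2)<0$.

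*Case 2: (7) fails for some $k<l$ and $z\le z'$.* The mechanism is then neither binary-valued nor elementary, so $\mathcal C$ contains OR. Also $F(l)\ge F'(l)>0$. Let $V$ have parent vector $z$ if $U_1=0$, and $z'$ if $U_1=1$. Set

$$D=1(V>l)\vee\{\xi\wedge(A_D\vee U_1)\},$$

where $\xi$ is an independent fair coin, so that $\xi\wedge\cdot$ is an elementary mechanism. Among survivors, the odds of $U_1=1$ are twice as large under treatment as under control. Thus $B(U_1)>0$. The failure of (7) says that $\Pr(V>k\mid V\le l,U_1)$ is strictly smaller at $U_1=1$. Thus $B\{1(V>k)\}<0$.

These two cases prove necessity in (a).

*Step 3: members of both kinds.* We first find a single network in which both signs occur. Case 2 already gives one. In Case 1, let $D$ be the output of the gate $t$ with inputs $(Z,U_2)$, where $Z$ is from Step 1. Then

$$s_a(u_1,u_2)=t(0,u_2)\{1-\varepsilon\,r(a,u_1)\beta(u_2)\},\qquad\beta(u)=1-\frac{t(1,u)}{t(0,u)},$$

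and $0\le\beta(0)<\beta(1)$. Let $\nu$ be the law of $(U_1,U_2)$ reweighted by $t(0,U_2)$, which is a product law. For any function $m$ of $(U_1,U_2)$,

$$B(m)=-\varepsilon\operatorname{Cov}_\nu\{m,\ \eta(U_1)\beta(U_2)\}+O(\varepsilon^2).$$

Hence $B(U_1)>0>B(U_2)$ for small $\varepsilon$.

We now have increasing functions $m_+,m_-$ with $B(m_+)>0>B(m_-)$. Add to each a small positive multiple of the sum of all components of $U$. This makes them strictly increasing and preserves both signs. Some convex combination $w$ then has $B(w)=0$, although $B(m_+)\ne0$. This proves necessity in (c). ∎

### Proof of Proposition 1

Let $s'_a(u)$ be the survival functions for $D'$, and put $\beta=S'_1$. By Lemma 1 applied to $D'$, the functions $s'_0,s'_1$ have the same zeros, and elsewhere $\rho':=s'_1/s'_0\ge\beta$. At their zeros, $s_0=s_1=0$.

For fixed $u$, the mechanisms are antagonistic in $(A_D,M)$. Theorem 2(a), conditioning on $D'=0$, gives $s_1/s'_1\le s_0/s'_0$. That is, $s_1\le\rho's_0$. Therefore

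$$\mathbb E(s_1-\beta s_0)_+\le\mathbb E\{(\rho'-\beta)s_0\}\le\mathbb E\{(\rho'-\beta)s'_0\}=\beta(1-S'_0).$$

The total variation distance between the laws of $U$ given $D^1=0$ and given $D^0=0$ is

$$1-\mathbb E\min\Big(\frac{s_1}{S_1},\frac{s_0}{S_0}\Big)\le1-\frac{S_1-\beta(1-S'_0)}{\max(S_1,\beta S_0)}\le\Big(1-\frac{S_1}{\beta S_0}\Big)_++\frac{1-S'_0}{S_0}.$$

This distance bounds $|B(m)|$ whenever $0\le m\le1$. ∎

## Appendix B. Survivor average causal effect

Here superscripts refer to interventions on $A$, and

$$SACE(x)=\mathbb E(Y^1-Y^0\mid D^0=D^1=0,\ X=x).$$

This estimand involves two worlds, so we use a structural version of the network model.

**Assumption 5.** For $a\in\{0,1\}$,

$$M_j^a=(a\wedge C_j)\vee G_j\vee\bigvee_{i<j}(Q_{ij}\wedge M_i^a),\qquad Y^a=y(a,M^a,U).$$

The $G_j$ are arbitrary binary functions of $U$, and $y$ is arbitrary. The Bernoulli variables $C_j,Q_{ij}$, the treatment $A$ and $U$ are mutually independent.

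Any noise in the outcome is included in $U$. Assumptions 1 and 2 are not imposed.

**Proposition 2.** Under Assumptions 3 and 5, the identified set of $SACE(x)$ equals the set for $CSE(1;x)$ in Corollary 1.

*Proof.* We condition on the set of events that occur under control, as is done for clusters in [14]. Call $A\to j$ open if $C_j=1$, and $i\to j$ open if $Q_{ij}=1$. Then $D^1=1$ exactly when $D^0=1$ or there is an open path from $A$ to $D$. In particular, the always-survivors are those with $D^1=0$.

Fix $U$ and a set $T$ of nodes not containing $D$. By acyclicity, the event $\{j:M_j^0=1\}=T$ occurs exactly when

$$1(j\in T)=G_j\vee\bigvee_{i\in T,\ i<j}Q_{ij}\qquad\text{for all }j.$$

It therefore depends only on edges starting in $T$. On this event, no open path to $D$ meets $T$, since otherwise $D^0=1$. Paths avoiding $T$ use only edges that start outside $T$, and these are independent of the event. Hence

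$$\Pr(D^1=0\mid U,M^0)=1(D^0=0)\,\psi(T),$$

where $\psi(T)$ is the probability that there is no open path from $A$ to $D$ avoiding $T$. For every $x'$, we have $1\ge\psi(T)\ge\psi(\emptyset)\ge S_1(x')$.

Since $Y^0$ is a function of $(U,M^0)$, its law among always-survivors in stratum $x$ is its law among control survivors, reweighted by a function with values in $[\alpha,1]$ and mean $R$. The law of $Y^1$ among always-survivors is observed. The proof of Corollary 1 now gives (5) with $a=1$.

For sharpness, take the three-event models that attain (5). They have $\alpha_0=1$, so $N_0$ does not affect $D$ and can be removed. After the indicators $G_j$ and the outcome noise are added to $U$, these models satisfy Assumption 5 with $y$ free of $M$. In each of them, $SACE(x)=CSE(1;x)$. ∎
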